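# $B_s\to\mu^+\mu^-$, heavy Higgs bosons and neutralino dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlation between $B_s\to\mu^+\mu^-$ and neutralino dark matter scattering is known from parameter scans and benchmark spectra. We derive it in closed form for large $\tan\beta$ and minimal flavor violation. The spin-independent cross section $\sigma_H$ from heavy Higgs exchange equals the spin-dependent cross section from $Z$ exchange, times the dimuon rate of the light $B_s$ mass eigenstate, times an explicit coefficient. This holds for any neutralino composition and any CP phases, with $\tan\beta$ enhanced loops summed to all orders. It gives an upper bound on $\sigma_H$ that is attained at every neutralino mass. For 2 TeV squarks, $|A_t|=4$ TeV, $\mu A_t<0$, $0.5\le|\mu|/{\rm TeV}\le2$ and an effective $\tan\beta$ of 50, the 2026 LHCb data imply $\sigma_H\lesssim2\times10^{-47}\,(1\,{\rm TeV}/m_\chi)^2\ {\rm cm}^2$. This is below the LZ limit for $m_\chi\gtrsim0.9$ TeV. We also bound the flavor nonuniversal part of the scattering without using any squark parameter.

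## 1. Introduction

In the Standard Model (SM), the Higgs boson couples diagonally to quark flavors, and $B_s\to\mu^+\mu^-$ is both loop and helicity suppressed. The SM also has no dark matter (DM) candidate. The minimal supersymmetric model (MSSM) changes both facts. Its lightest neutralino $\chi$ can be the DM, and at large $\tan\beta$ its heavy Higgs bosons mediate both $B_s\to\mu^+\mu^-$ and spin-independent (SI) scattering of $\chi$ on nuclei.

Ko [1], reporting work with Baek and Kim [2], showed by scanning supergravity models that the Tevatron limit on the decay could restrict the SI cross section more than CDMS did. Later scans confirmed this in some models and found a different correlation in others [3]. The two processes were then studied with weak scale parameters [4,5], and with analytic formulae for a bino-like neutralino [6]. These works compute the two observables separately and compare the excluded regions. On the DM side, Huang and Wagner [7] located the blind spots where light and heavy Higgs exchange cancel. The link between SI and spin-dependent (SD) scattering was studied in Ref. [8], and recently in Ref. [9].

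In this paper we replace the correlation by an identity, Eq. (17), from which the neutralino mixing matrix and the heavy Higgs propagator have been eliminated. It yields the optimal bound (18). We also obtain a bound, Eq. (25), that contains no squark parameter. The effective couplings used as input are known. To our knowledge these three results are new.

The decay can only constrain heavy Higgs exchange. Light Higgs exchange survives for $m_A\to\infty$ and reaches about $4\times10^{-44}\ {\rm cm}^2$. That was below the CDMS sensitivity in 2005, but it is far above the present LZ limit [10]. We therefore bound the cross section $\sigma_H$ due to heavy Higgs exchange alone. If $\sigma_0$ is the SI cross section from all other diagrams, including squark exchange and loops, the total obeys

$$\big|\sqrt{\sigma_{\rm SI}}-\sqrt{\sigma_0}\,\big|\le\sqrt{\sigma_H}. \tag{1}$$

A direct search limits $\sigma_H$ only if the amplitudes do not cancel. Our bounds need no such assumption.

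We work at leading order in $\cot\beta$, $v^2/m_A^2$, $v^2/m_{\tilde q}^2$ and $m_s/m_b$, where $v=246$ GeV. At this order the light and heavy Higgs bosons do not mix. Corrections to Yukawa couplings that are enhanced by $\tan\beta$ are kept to all orders. Neutralino couplings are taken at tree level, with no expansion in the mixing. All numbers come from evaluating the formulae shown.

Section 2 treats the $b\to s$ transition and Section 3 the neutralino couplings. In Section 4 we combine them and compare the result with LZ and with the ATLAS heavy Higgs search [11]. Section 5 concludes.

## 2. $b\to s$ transition: heavy Higgs couplings and $B_s\to\mu^+\mu^-$

Superpartner loops couple the down-type quarks to $H_u$. For flavor blind squark masses the effective Lagrangian is [12]

$$-{\cal L}=\bar d_R\,Y_d\left[H_d^0+(\epsilon_0+\epsilon_Y\Pi)H_u^{0*}\right]d_L+{\rm h.c.}, \tag{2}$$

where $\Pi$ projects onto the weak partner of the top quark. In the mass basis $\Pi_{ij}=V_{ti}^*V_{tj}$. We allow arbitrary complex $\epsilon_0$ and $\epsilon_Y$. The higgsino–stop loop gives [5,12]

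$$|\epsilon_Y|=k\,|\mu A_t|\,I(|\mu|^2,m_{Q_3}^2,m_{U_3}^2),\qquad I(a,b,c)=\int_0^\infty\frac{x\,dx}{(x+a)(x+b)(x+c)}, \tag{3}$$

with $k=y_t^2/16\pi^2\simeq4.3\times10^{-3}$ at 2 TeV. For real parameters $\epsilon_Y$ has the sign of $\mu A_t$, in the convention where the stop mixing is $A_t-\mu\cot\beta$. Split squark generations are discussed in Section 4.2.

With $\Phi=H+iA$, $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$, write

$$\sqrt2H_d^0=c_\beta(v+h)+s_\beta\Phi,\qquad \sqrt2H_u^0=s_\beta(v+h)-c_\beta\Phi^*.$$

Let $E=\epsilon_0+\epsilon_Y\Pi$. The field dependent mass matrix in (2) is $M_d[1+(h+\Xi\Phi)/v]$, where $\Xi=(c_\beta+s_\beta E)^{-1}(s_\beta-c_\beta E)$. Since $\Pi$ is a projector,

$$\Xi=\xi_s(1-\Pi)+\xi_b\Pi,\qquad \frac1{\xi_s}=\cot\beta+\epsilon_0,\qquad \frac1{\xi_b}=\cot\beta+\epsilon_0+\epsilon_Y \tag{4}$$

at large $\tan\beta$. Up to terms of order $|V_{ts}|^2$ on the diagonal, this gives

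$$\Xi_{dd}=\Xi_{ss}=\xi_s,\qquad \Xi_{bb}=\xi_b,\qquad \Xi_{bs}=(\xi_b-\xi_s)V_{tb}^*V_{ts}. \tag{5}$$

These are the resummed couplings of Ref. [12]. We have written the flavor changing one as the difference of the two diagonal couplings that a nucleon feels. The muon coupling $\xi_\mu$ is defined in the same way, and all three equal $\tan\beta$ at tree level.

Integrating out $\Phi$ and adding the SM term, we get

$${\cal L}=\frac{V_{tb}V_{ts}^*}{v^2}\left[-\frac{g^2Y}{8\pi^2}(\bar s_L\gamma^\alpha b_L)(\bar\mu\gamma_\alpha\gamma_5\mu)+\frac{2m_bm_\mu}{m_A^2}\,\xi_\mu(\xi_b-\xi_s)^*(\bar s_Lb_R)(\bar\mu_R\mu_L)\right]+{\rm h.c.},$$

with $Y\simeq0.94$ [13]. In this decay the equations of motion turn the first operator into $(2m_bm_\mu/m_{B_s}^2)(\bar s_Lb_R)(\bar\mu\gamma_5\mu)$. The amplitude normalized to the SM is therefore $P\,\bar\mu\gamma_5\mu+S\,\bar\mu\mu$, with

$$P=1-S,\qquad S=\kappa\,\frac{\xi_\mu(\xi_s-\xi_b)^*}{m_A^2},\qquad \kappa=\frac{4\pi^2m_{B_s}^2}{g^2Y}\simeq2840\ {\rm GeV}^2. \tag{6}$$

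The charged Higgs–top loop must also be kept, because it survives at $A_t=0$. Logan and Nierste [14] showed that it adds $m_{B_s}^2\tan^2\beta\,\ln r/[8M_W^2Y(r-1)]$ to both $S$ and $1-P$, where $r=m_A^2/m_t^2$. The two powers of $\tan\beta$ are the muon and bottom couplings. This term is reproduced by replacing $\xi_b\to(1-\delta)\xi_b$ in (6), with $\delta$ given below. From now on $\xi_b$ includes this factor, so that

$$\epsilon\equiv\frac1{\xi_b}-\frac1{\xi_s}=\epsilon_Y+\frac{\delta}{\xi_b},\qquad \delta=\frac{m_t^2}{8\pi^2v^2}\,\frac{r\ln r}{r-1}. \tag{7}$$

For $m_t=163$ GeV and $m_A\le10$ TeV we have $0<\delta\le0.046$. Using the same $\xi_b$ in the nucleon coupling changes that coupling by an unenhanced loop effect of about 2%, which is beyond our accuracy.

We take the $B_s$ mixing phase at its SM value. The width difference asymmetry is then ${\rm Re}(P^2-S^2)/(|P|^2+|S|^2)$ [15]. In units of the SM dimuon width of the heavy eigenstate, the dimuon widths of the heavy and light eigenstates are thus

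$$R_H=({\rm Re}P)^2+({\rm Im}S)^2=|1-S|^2,\qquad R_L=({\rm Im}P)^2+({\rm Re}S)^2=|S|^2. \tag{8}$$

Let $\rho=\tau_L/\tau_H\simeq0.88$. The branching ratio relative to the SM is $R=R_H+\rho R_L$, and the effective lifetime is $\tau_{\mu\mu}=(R_H\tau_H+\rho R_L\tau_L)/R$. Hence $R_L$ is directly measurable:

$$R_L=\frac{R}{\rho}\,\frac{\tau_H-\tau_{\mu\mu}}{\tau_H-\tau_L}.$$

LHCb has recently reported [16]

$$B(B_s\to\mu^+\mu^-)=(3.25^{+0.26\,+0.13}_{-0.25\,-0.12})\times10^{-9},\qquad \tau_{\mu\mu}=1.60\pm0.16\ {\rm ps}.$$

The lifetime is not yet restrictive. With the SM value $(3.66\pm0.14)\times10^{-9}$ [13], the branching ratio gives $0.72\le R\le1.06$ at $2\sigma$. By (8), $S$ lies on the circle $|S-0.532|^2=(R-0.468)/1.88$. Therefore

$$\sqrt{R_L}\le\begin{cases}0.03& S\ \text{real and negative},\\ 0.17& S\ \text{real},\ 0\le S<1/2,\\ 1.15&\text{in general}.\end{cases} \tag{9}$$

The last line allows for the upward shift of about 10% in the extracted rate when the light eigenstate dominates [16].

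To sum up, the observable $R_L$ measures $|\xi_\mu(\xi_s-\xi_b)|/m_A^2$, whatever the phases are.

## 3. Neutralino scattering: Higgs exchange vs. $Z$ exchange

Let ${\cal M}$ be the neutralino mass matrix in the basis $(\tilde B,\tilde W,\tilde H_d,\tilde H_u)$, with complex $M_1$, $M_2$ and $\mu\ne0$. The lightest state is a unit vector $u$ with ${\cal M}u=m_\chi u^*$. The matrix maps the unit vector $(0,0,s_\beta,c_\beta)$ to a vector of length $|\mu|$. Since $m_\chi$ is the smallest singular value,

$$D\equiv|\mu|^2-m_\chi^2\ge0 .$$

We express the higgsino components through the zino component $z=c_Wu_2-s_Wu_1$, extending the familiar treatment for real parameters (see Ref. [7]). The last two rows of the eigenvector equation do not contain $M_1$ or $M_2$:

$$M_Zc_\beta z-\mu u_4=m_\chi u_3^*,\qquad -M_Zs_\beta z-\mu u_3=m_\chi u_4^* .$$

For $D>0$ their solution is

$$u_3=-\frac{M_Z}{D}(m_\chi c_\beta z^*+\mu^*s_\beta z),\qquad u_4=\frac{M_Z}{D}(m_\chi s_\beta z^*+\mu^*c_\beta z). \tag{10}$$

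Define $w=M_Z^2|z|^2/D$ and $\phi=\arg(\mu^*z^2)$. If $D=0$, the two rows force $z=0$ and $|u_3|=|u_4|$, and the couplings below are given by $w=0$.

The Higgs fields enter $u^T{\cal M}u$ through $(2\sqrt2M_Z/v)\,z\,(H_d^{0*}u_3-H_u^{0*}u_4)$. The real part gives the scalar interaction

$${\cal L}=-\tfrac12\left[g_hh+{\rm Re}(g_\Phi\Phi^*)\right]\bar\chi\chi .$$

Inserting (10), we find for these couplings and for the $Z$ coupling $X$

$$\begin{aligned}
g_h&=\frac{2M_Z}{v}{\rm Re}\,[z(c_\beta u_3-s_\beta u_4)]=-\frac{2w}{v}\,(m_\chi+|\mu|\sin2\beta\cos\phi),\\
g_\Phi&=\frac{2M_Z}{v}(s_\beta zu_3+c_\beta z^*u_4^*)=-\frac{2w|\mu|}{v}\,(s_\beta^2e^{i\phi}-c_\beta^2e^{-i\phi}),\\
X&\equiv|u_3|^2-|u_4|^2=w\,(s_\beta^2-c_\beta^2).
\end{aligned} \tag{11}$$

Up to $O(\cot^2\beta)$ this says

$$X=w,\qquad g_\Phi=-\frac{2|\mu|X}{v}\,e^{i\phi}. \tag{12}$$

We keep the $\sin2\beta$ term in $g_h$, because $|\mu|/m_\chi$ may be large.

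The standard cross sections on a nucleon $N$ from Higgs and $Z$ exchange [17] are

$$\sigma_{h+H}=\frac{m_r^2m_N^2}{\pi v^2}\left[\frac{g_hf_h}{m_h^2}+\frac{{\rm Re}(g_\Phi F)}{m_A^2}\right]^2,\qquad \sigma_{\rm SD}=\frac{3m_r^2a_N^2}{4\pi v^4}X^2 . \tag{13}$$

Here $m_r$ is the reduced mass, $a_N=\Delta u-\Delta d-\Delta s$, and

$$F=f_{ds}\,\xi_s+f_Q\,\xi_b,\qquad f_{ds}=f_d+f_s,\qquad f_Q=\tfrac2{27}(1-f_u-f_{ds}),\qquad f_h=f_u+f_{ds}+3f_Q .$$

The isospin averages $f_u=0.020$ and $f_d=f_s=0.043$ [18] give $f_{ds}=0.086$, $f_Q=0.066$ and $f_h=0.305$. For the neutron we take $|a_n|=1.22$, so that $\sigma^n_{\rm SD}\simeq3.3\times10^{-38}X^2\ {\rm cm}^2$.

The cross section $\sigma_H$ is obtained by keeping only the second term in the bracket. By (12),

$$\frac{\sigma_H}{\sigma_{\rm SD}}=\frac{16m_N^2}{3a_N^2}\,\frac{|\mu F|^2}{m_A^4}\cos^2\theta,\qquad \theta=\phi+\arg F. \tag{14}$$

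We also need the largest possible $X$. The condition $|z|^2+|u_3|^2+|u_4|^2\le1$ and Eq. (10) give

$$\frac1w\ge\frac{D}{M_Z^2}+\frac{|\mu|^2+m_\chi^2+2m_\chi|\mu|\sin2\beta\cos\phi}{D}.$$

The $\sin2\beta$ term changes the right side by a fraction of at most $\sin2\beta$. Dropping it leaves $1+D/M_Z^2+2m_\chi^2/D$, which is smallest at $D=\sqrt2\,m_\chi M_Z$. Thus

$$X\le X_{\max}=\frac{M_Z}{M_Z+2\sqrt2\,m_\chi}. \tag{15}$$

The $M_Z/m_\chi$ scaling at maximal mixing was noted in Ref. [8].

Equality holds for

$$M_1=M_2=m_\chi+M_Z/\sqrt2,\qquad \mu=\big(m_\chi^2+\sqrt2\,m_\chi M_Z\big)^{1/2}. \tag{16}$$

To see this, note that the photino then decouples, with mass $M_1>m_\chi$, so the normalization condition is saturated. The other eigenvalues solve $M_1-\lambda=M_Z^2\lambda/(\mu^2-\lambda^2)$. This equation has one root in each of the three intervals separated by $\pm\mu$. The middle root is $\lambda=m_\chi$, so it belongs to the lightest neutralino.

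In short, the heavy Higgs coupling of the lightest neutralino is its $Z$ coupling times $2|\mu|/v$, and its mass limits the $Z$ coupling.

## 4. Interplay of $B_s\to\mu^+\mu^-$ with dark matter scattering

### 4.1 $\sigma_H$ vs. $R_L$

The scattering amplitude in (14) is proportional to $\mu/m_A^2$. By (3) and (6), so is the higgsino–stop contribution to the decay. We can therefore eliminate this factor. Since $\xi_s-\xi_b=\epsilon\,\xi_s\xi_b$, Eqs. (6) and (8) give, for $\epsilon\neq0$,

$$\frac{|\mu F|}{m_A^2}=\frac{\Lambda G}{k\kappa}\sqrt{R_L},\qquad \Lambda\equiv k\left|\frac\mu\epsilon\right|,\qquad G\equiv\frac1{|\xi_\mu|}\left|\frac{f_{ds}}{\xi_b}+\frac{f_Q}{\xi_s}\right| .$$

Substituting in (14), we obtain our main result:

$$\boxed{\ \sigma_H=\frac{16m_N^2}{3a_N^2}\left(\frac{\Lambda G}{k\kappa}\right)^2R_L\;\sigma_{\rm SD}\,\cos^2\theta\ } \tag{17}$$

It holds for a bino, a wino, a higgsino or any mixture, and for all CP phases. For real parameters $\cos^2\theta=1$.

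The quantity $\Lambda$ is essentially a stop mass scale. When the $\delta$ term in (7) is small, $\Lambda=1/(|A_t|I)$. For a common stop mass $\tilde m$ this only moves from $\tilde m^2/|A_t|$ to $2\tilde m^2/|A_t|$ as $|\mu|$ goes from 0 to $\tilde m$.

The factor $G$ contains only inverse couplings. By (4), the separate amplitudes have poles at $\epsilon_0\tan\beta=-1$ and $(\epsilon_0+\epsilon_Y)\tan\beta=-1$. These poles cancel in (17). At fixed $R_L$ and $\Lambda$, one cannot make the scattering arbitrarily large by approaching them.

Inserting (13) and (15) in (17), we find that every lightest neutralino of mass $m_\chi$ obeys

$$\boxed{\ \sigma_H\le\frac{4m_r^2m_N^2}{\pi v^4}\left(\frac{\Lambda G}{k\kappa}\right)^2\left(\frac{M_Z}{M_Z+2\sqrt2\,m_\chi}\right)^2R_L\ } \tag{18}$$

The real spectrum (16) gives equality. For given $m_\chi$, $\Lambda G$ and $R_L$, the bound cannot be improved.

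### 4.2 Comparison with LZ and the LHC

Let $\xi=\min(|\xi_s|,|\xi_b|,|\xi_\mu|)$ be the effective $\tan\beta$. Then $G\le0.152/\xi^2$. In terms of

$$\eta=\frac{\sqrt{R_L}}{0.03}\;\frac{\Lambda}{2\ {\rm TeV}}\left(\frac{50}{\xi}\right)^2,$$

Eqs. (17) and (18) become

$$\frac{\sigma_H}{\sigma^n_{\rm SD}}\lesssim2.8\times10^{-7}\,\eta^2,\qquad \sigma_H\lesssim1.0\times10^{-47}\ {\rm cm}^2\ \eta^2\left(\frac{1\ {\rm TeV}}{m_\chi}\right)^2. \tag{19}$$

The hadronic inputs make the coefficients uncertain by about 15%.

As an example, take real parameters, positive couplings with $\xi=50$, a common squark mass of 2 TeV and $|A_t|=4$ TeV. Mixing of this size is favored by the Higgs mass for such stops [5]. We leave $M_1$ and $M_2$ free, and take $0.5\le|\mu|/{\rm TeV}\le2$ and $m_A\le10$ TeV. (For heavier Higgs bosons with couplings below 100, Eq. (14) directly gives (19) with $\eta\simeq1$.)

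With $x=|\mu|^2/(2\ {\rm TeV})^2$, Eqs. (3) and (7) give

$$\frac{1\ {\rm TeV}}{\Lambda}\ge\frac{1-x+x\ln x}{(1-x)^2}-\frac{0.214\ {\rm TeV}}{|\mu|}. \tag{20}$$

The last term can be omitted for $\mu A_t>0$, where the two loops add. The first term decreases with $|\mu|$. It equals $0.806$, $0.717$, $0.595$ and $0.500$ at $|\mu|=0.7$, $1$, $1.5$ and $2$ TeV. Taking the least favorable endpoint for each term on each of the four subintervals gives $\Lambda\le2.8$ TeV throughout.

Now let $\mu A_t<0$, the sign that renormalization group running usually produces for $\mu>0$. Then $S<0$, and (9) gives $\eta\le1.4$. Hence

$$\sigma_H\lesssim2\times10^{-47}\ {\rm cm}^2\left(\frac{1\ {\rm TeV}}{m_\chi}\right)^2 \tag{21}$$

for every neutralino composition. At large mass the LZ limit [10] is approximately $3\times10^{-47}\,(m_\chi/{\rm TeV})\ {\rm cm}^2$. In this example, **$B_s\to\mu^+\mu^-$ constrains heavy Higgs exchange more strongly than LZ for $m_\chi\gtrsim0.9$ TeV**, even if one assumes that LZ suffers from no cancellation.

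The best collider limit is from ATLAS, which excludes $\tan\beta>50$ at $m_A=2$ TeV in the $M_h^{125}$ benchmark [11]. For an approximate comparison we insert $m_A=2$ TeV and $\xi_s\simeq\xi_b\simeq50$ in (14), which is equivalent to $\eta=6.4\,|\mu|/{\rm TeV}$. At $|\mu|=1$ TeV the upper limits are as follows.

| Input | $\eta$ | $\sigma_H/\sigma^n_{\rm SD}$ |
|---|---|---|
| $H/A\to\tau^+\tau^-$ | 6.4 | $1.1\times10^{-5}$ |
| $B_s\to\mu^+\mu^-$, $\mu A_t>0$, $S<1/2$ | 4.0 | $4.4\times10^{-6}$ |
| $B_s\to\mu^+\mu^-$, $\mu A_t<0$ | 1.0 | $2.8\times10^{-7}$ |

The gains over the collider limit are factors of about 2.6 and 40. They reflect the known sensitivity of the decay to large $m_A$ [5], which (17) converts into a limit valid for all neutralinos at once.

For unrestricted phases, (9) allows $\eta\simeq38$, and the collider limit is stronger in this example. A precise effective lifetime would determine $R_L$ without any assumption on phases. Note also that the value 0.03 in (9) is sensitive to the SM prediction, and hence to $|V_{cb}|$.

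In the supergravity models of Ref. [1], running splits the third generation mass $m_{Q_3}$ from the mass $m_Q$ of the first two. For general minimal flavor violation with real parameters, Ref. [5] gives $|\Xi_{bs}|=|\epsilon_{\rm FC}\,\xi_b\xi_0V_{tb}V_{ts}|$ with $1/\xi_0=1/\xi_b-\epsilon_{\rm FC}$. This has the form (5). Equations (17) and (18) therefore remain valid with

$$\epsilon_Y\to\epsilon_{\rm FC},\qquad \xi_s\to\xi_0,\qquad f_{ds}\to f_{ds}\,\xi_s/\xi_0 .$$

Apart from a small bino loop, $\epsilon_{\rm FC}-\epsilon_Y$ equals

$$\left[\frac{2\alpha_s}{3\pi}\mu M_3\,I(M_3^2,m_{Q_3}^2,m_{D_3}^2)-\frac{3\alpha_2}{8\pi}\mu M_2\,I(M_2^2,m_{Q_3}^2,\mu^2)\right]-\big[m_{Q_3}\to m_Q\big]$$

times a weight that lies between 0 and 1 for a radiative splitting [5]. The integrand of each difference has a fixed sign. We may thus use $|M_i|/(x+M_i^2)\le1/(2\sqrt x)$, together with $\int_0^\infty\sqrt x\,dx/[(x+b^2)(x+c^2)]=\pi/(b+c)$. For all gaugino masses this gives

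$$\left|\frac{\epsilon_{\rm FC}-\epsilon_Y}{\mu}\right|\le\frac{\alpha_s\,|m_Q-m_{Q_3}|}{3(m_{Q_3}+m_{D_3})(m_Q+m_{D_3})}+\frac{3\alpha_2\,|m_Q-m_{Q_3}|}{16(m_{Q_3}+|\mu|)(m_Q+|\mu|)}. \tag{22}$$

In our example take $m_Q=2.4$ TeV, $|\mu|=1$ TeV, $\alpha_s=0.081$ and $\alpha_2=0.033$. The limit on $\Lambda$ then rises from 2.0 to 3.3 TeV. No choice of gaugino masses can cancel the flavor changing coupling at such a splitting.

### 4.3 Blind spots and the ratio of SI to SD scattering

Restoring light Higgs exchange in (13), we have

$$\frac{\sigma_{h+H}}{\sigma_{\rm SD}}=\frac{(m_\chi+|\mu|\sin2\beta\cos\phi+Q\cos\theta)^2}{M_*^2}, \tag{23}$$

where, for the neutron,

$$M_*=\frac{\sqrt3\,|a_n|\,m_h^2}{4m_Nf_h}\simeq29\ {\rm TeV},\qquad Q=\frac{m_h^2\,\Lambda G}{f_h\,k\kappa}\sqrt{R_L}\lesssim15\,\eta\ {\rm GeV}.$$

For real parameters the zero of (23) is the blind spot of Ref. [7]. Its displacement $Q$ is now fixed by the $B_s$ observable. The triangle inequality gives a bound from both sides:

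$$\left|M_*\sqrt{\sigma_{h+H}/\sigma_{\rm SD}}-m_\chi\right|\le|\mu|\sin2\beta+Q. \tag{24}$$

Consider the flavor blind example with $\tan\beta\ge50$. The right side is at most about 100 GeV for $\mu A_t<0$, and 170 GeV for $\mu A_t>0$ with $S<1/2$. Heavier neutralinos have no blind spot from Higgs interference. The ATLAS limit alone would allow one up to about 275 GeV.

### 4.4 A bound without squark parameters

The bound (18) weakens as $\epsilon\to0$, since universal couplings produce no flavor change. Part of the scattering amplitude is nevertheless bounded for every $\epsilon$. Write

$$F=(f_{ds}+f_Q)\,\xi_b+f_{ds}\,\zeta,\qquad \zeta=\xi_s-\xi_b .$$

The first term involves the bottom coupling, which controls heavy Higgs production at the LHC. Let $\sigma_\zeta$ be the cross section from the second term alone.

We can bound $\sigma_\zeta$ for arbitrary masses and mixing of $H$ and $A$, at tree level in the couplings (5). Let $\langle\cdots\rangle$ denote their propagator at zero momentum, that is, the inverse of their squared mass matrix. The matching that led to (6) now reads

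$$S=\kappa\,\big\langle(\zeta\Phi)^*\,{\rm Re}(\xi_\mu\Phi)\big\rangle,\qquad P=1-i\kappa\,\big\langle(\zeta\Phi)^*\,{\rm Im}(\xi_\mu\Phi)\big\rangle .$$

Define the complex number $\omega=\langle\Phi\,{\rm Re}(\zeta\Phi)\rangle$. Then ${\rm Re}\,S=\kappa\,{\rm Re}(\xi_\mu\omega)$ and ${\rm Im}\,P=-\kappa\,{\rm Im}(\xi_\mu\omega)$. The first form of $R_L$ in (8) gives

$$R_L=\kappa^2|\xi_\mu\omega|^2 .$$

The corresponding term in the bracket of (13) is

$$f_{ds}\,\big\langle{\rm Re}(g_\Phi\Phi^*)\,{\rm Re}(\zeta\Phi)\big\rangle=f_{ds}\,{\rm Re}(g_\Phi\omega^*).$$

The same $\omega$ appears in both places, because the light $B_s$ eigenstate and the nonuniversal part of the nucleon couple to the same real field, ${\rm Re}(\zeta\Phi)$. It follows that

$$\boxed{\ \sigma_\zeta\le\frac{m_r^2}{\pi}\left(\frac{m_Nf_{ds}\,|g_\Phi|}{v\,\kappa\,|\xi_\mu|}\right)^2R_L\ } \tag{25}$$

with equality when $g_\Phi\omega^*$ is real. This applies to any Majorana DM particle with a scalar coupling $g_\Phi$.

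For a neutralino, the first form of $g_\Phi$ in (11) and the Cauchy–Schwarz inequality give $|g_\Phi|\le(2M_Z/v)|z|\sqrt{1-|z|^2}\le M_Z/v$. Therefore

$$\sigma_\zeta\lesssim8\times10^{-47}\ {\rm cm}^2\ R_L\left(\frac{50}{|\xi_\mu|}\right)^2. \tag{26}$$

At $|\xi_\mu|=50$, the three cases in (9) give $7\times10^{-50}$, $2.3\times10^{-48}$ and $1.1\times10^{-46}\ {\rm cm}^2$. Within (2), these numbers are independent of $m_\chi$, $\mu$, $A_t$, $m_A$ and the squark and gaugino masses.

An earlier way to constrain heavy Higgs scattering without knowing $A_t$ uses $B\to\tau\nu$ [19]. With the couplings (2), its amplitude is shifted by a fraction of size $m_B^2|\xi_s\xi_\tau|/m_A^2$. A 10% determination of that amplitude allows $|\xi_s\xi_\tau|/m_A^2\simeq4\times10^{-3}\ {\rm GeV}^{-2}$. By (6) and (9), $|\zeta\xi_\mu|/m_A^2\lesssim4\times10^{-4}\ {\rm GeV}^{-2}$ for any phase. For $\xi_\tau\simeq\xi_\mu$, the limit on scattering through an enhanced light quark coupling is thus nearly two orders of magnitude stronger.

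To summarize, $R_L$ bounds the nonuniversal part of heavy Higgs exchange with no squark input. Once $\Lambda$ and the effective $\tan\beta$ are given, it bounds the whole of it.

## 5. Conclusion

We have derived the correlation of Refs. [1,2] as an identity between the heavy Higgs SI cross section, the SD cross section and the dimuon rate of the light $B_s$ eigenstate. It covers all neutralino compositions and CP phases, and it is free of the poles of the $\tan\beta$ resummation. It gives the optimal upper bound on heavy Higgs exchange at each neutralino mass, and it confines the ratio of Higgs mediated SI scattering to SD scattering from both sides.

For strongly mixed 2 TeV stops, an effective $\tan\beta$ of 50 and $\mu A_t<0$, the bound is stronger than the ATLAS constraint, and stronger than LZ above about 0.9 TeV. It weakens as $\Lambda^2/\xi^4$, and it assumes minimal flavor violation. For arbitrary phases its numerical reach is limited by the present precision on the effective lifetime of $B_s\to\mu^+\mu^-$. A better measurement of that lifetime would directly tighten the limits on dark matter scattering.
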